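\documentclass{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Ex}[Theorem]{Example}
\newtheorem{Que}[Theorem]{Question}
\newtheorem*{Que*}{Question}

\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\chara}{char}
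\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ssym}{s_{\mathrm{sym}}}

\title{Existence and values of the symmetric signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the syzygy and the differential symmetric signature of Brenner and Caminata exist for every Noetherian local domain for which they are defined. Their value is either $0$ or $1/|H|$, where $H$ is a finite linearly reductive group scheme whose invariants count the free summands in every degree. We deduce that the syzygy symmetric signature of a singular domain of dimension different from two is $0$, and that a complex log canonical or quasi-homogeneous singularity has positive differential symmetric signature exactly when it is a quotient singularity. We also compute the syzygy symmetric signature of all complex quotient surface singularities, where it can differ from $1/|G|$, and of cones over plane elliptic curves, where it is $1/8$ unless the characteristic is two.
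\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm,k)$ be a Noetherian local domain of dimension $d\geq1$, and let $M$ be a finitely generated $R$-module of rank $r\geq1$. We write $(-)^*$ for the $R$-dual and $\frk_R$ for the largest rank of a free direct summand, and we set
\[
a_q:=\frk_R\big(\Sym^q_RM\big)^{**},\qquad b_q:=\rank_R\Sym^q_RM=\binom{q+r-1}{r-1}.
\]
We are interested in the limit
\[
\ssym(M):=\lim_{N\to+\infty}\frac{\sum_{q=0}^Na_q}{\sum_{q=0}^Nb_q}.
\]
Brenner and Caminata \cite{BC17} introduced two instances of it as characteristic-free analogues of the F-signature. The \emph{syzygy symmetric signature} is $s_\sigma(R):=\ssym(\Syz^d_R(k))$. The \emph{differential symmetric signature} is $s_{d\sigma}(R):=\ssym(\Omega_{R/k})$, and is defined when $R$ is a $k$-algebra with $\Omega_{R/k}$ finitely generated of positive rank.

The main theorem of \cite{BC17} gives $s_\sigma(R)=s_{d\sigma}(R)=1/|G|$ for the ADE singularities $k[[u,v]]^G$ with $\chara k\nmid|G|$. Caminata and Katth\"an \cite{CK19} obtained $s_\sigma(R)=1/|G|$ for cyclic quotient surface singularities. Later, Brenner and Caminata \cite{BC19} showed that $s_{d\sigma}(R)=1/|G|$ for non-modular quotient singularities of any dimension. They also proved that $s_{d\sigma}(R)=0$ for homogeneous isolated hypersurface singularities of dimension at least three whose degree is invertible in $k$. All these results rest on an explicit description of the symmetric powers. The existence of the limit in general is left open in \cite{BC17}, and we know of no later answer. This leads to the following problem.

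\begin{Que*}
Does the symmetric signature always exist? Which values does it take, and what does a positive value say about $R$?
\end{Que*}

Our main result (Theorem \ref{main}) says that the formula for ADE singularities is the general rule, for every module and in every characteristic, mixed characteristic included.

\begin{Theorem*}
The limit $\ssym(M)$ exists. More precisely, exactly one of the following holds.
\begin{enumerate}
\item $\sum_{q=0}^Na_q\leq b_N$ for every $N$, and $\ssym(M)=0$.
\item There is a finite linearly reductive subgroup scheme $H\subseteq\GL_r$ over $\bar k$ such that $a_q=\dim(\Sym^q\bar k^r)^H$ for every $q$, and $\ssym(M)=1/|H|$.
\end{enumerate}
\end{Theorem*}

In the second case $M$ comes, after a flat local extension of $R$, from an $H$-torsor over its free locus. This allows us to determine the two signatures in large classes of rings.

If $d\neq2$, then $s_\sigma(R)$ is $1$ for regular $R$ and $0$ otherwise (Theorem \ref{syzhigh}). In particular the equality $s_\sigma(R)=1/|G|$ fails for every singular quotient singularity of dimension at least three. For a complex singularity which is log canonical or quasi-homogeneous, $s_{d\sigma}(R)$ is positive only for quotient singularities (Corollary \ref{difflc}). This is a converse to the theorem of \cite{BC19}. Without a hypothesis on $R$ the converse would be equivalent to the Lipman--Zariski conjecture.

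In dimension two we compute $s_\sigma(R)$ for every quotient singularity $\CC[[u,v]]^G$ (Theorem \ref{surfaces}). It equals $1/|G/[G,G]|$ when the fundamental cycle is reduced, and an arithmetic correction to $1/|G|$ appears for dihedral groups. Finally, for the cone over a plane elliptic curve, Brenner and Caminata proved $s_\sigma(R)\leq1/2$, assuming the limit exists, and asked whether $s_\sigma(R)=0$ (see \cite[Section 4]{BC17} and \cite[Chapter 5]{Cam16}). We show that the value is $1/8$ if $\chara k\neq2$, and $0$ if $\chara k=2$ (Theorem \ref{elliptic}).

The proof of the main theorem uses invariant theory. A splitting of a symmetric power is an equivariant map from the frame bundle of $M$ to a representation of $\GL_r$. Since $R$ is local, this map singles out one closed orbit, and the stabilizer of the orbit bounds $a_q$ from above. A slice to the orbit gives the opposite bound. The slice argument is Luna's \cite{Lun73}, and a version for stacks with linearly reductive stabilizers is in \cite{AOV08}. The idea of attaching a reductive group to a vector bundle through its direct summands comes from work in characteristic zero of Andr\'e, Kahn and O'Sullivan \cite{AK02}; see also \cite{BO21}. We use no result of the last two papers.

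Section \ref{sec1} reduces the problem to vector bundles and contains the estimate for representations. Section \ref{sec2} proves the main theorem, and Section \ref{sec3} draws the consequences that hold in arbitrary dimension. Quotient surface singularities are treated in Section \ref{sec4}, and elliptic cones in Section \ref{sec5}.

\section{Free rank of symmetric powers}\label{sec1}

\subsection{Reduction to vector bundles}
We keep the notation of the introduction. The free rank of a finitely generated module $L$ is the rank of the pairing $L^*\times L\to R\to k$. Hence it is additive, it is unchanged by flat local extensions, and it does not decrease under localization. Dividing $M$ by its torsion does not change $(\Sym^qM)^{**}$, so we assume that $M$ is torsion-free. Note that $\sum_{q\leq N}b_q=\binom{N+r}{r}$. Thus the inequality
\begin{equation}\label{small}
\sum_{q=0}^Na_q\leq\binom{N+r-1}{r-1}\quad\text{for all }N
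\end{equation}
bounds the $N$-th quotient in the definition of $\ssym(M)$ by $r/(N+r)$, and implies $\ssym(M)=0$.

\begin{Lemma}\label{depthone}
If $M_\pp$ is not free for some prime $\pp$ with $\depth R_\pp\leq1$, then \eqref{small} holds.
\end{Lemma}

\begin{proof}
After localizing we may assume that $\pp=\mm$ and $\depth R=1$. Choose $x$ in the fraction field with $x\mm\subseteq R$ and $x\notin R$.

We first show that $\frk L^{**}=\frk L$ for every finitely generated $L$. We may assume that $L$ has no free summand. If $L^{**}$ has one, then so does $L^{***}=L^*$, and there are $\varphi\in L^*$ and $\psi\in L^{**}$ with $\psi(\varphi)=1$. Since $\varphi(L)\subseteq\mm$, we have $x\varphi\in L^*$. Then $x=\psi(x\varphi)\in R$, a contradiction.

Write $M=R^a\oplus M'$ with $\frk M'=0$, so that $a\leq r-1$. For $i\geq1$ the module $\Sym^iM'$ has no free summand. Indeed, a surjection $\varphi\colon\Sym^iM'\to R$ sends some product $m_1\cdots m_i$ to a unit, and then $m\mapsto\varphi(mm_2\cdots m_i)$ maps $M'$ onto $R$. So $a_q=\rank\Sym^qR^a$ and $\sum_{q\leq N}a_q=\binom{N+a}{a}\leq\binom{N+r-1}{r-1}$.
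\end{proof}

\begin{Rem}\label{bundle}
Suppose that the free locus $U\subseteq\Spec R$ of $M$ contains all primes of depth at most one, and let $\EE:=\widetilde M|_U$. The complement of $U$ is defined by an ideal of grade at least two, so $\Gamma(U,\widetilde{L^*})=L^*$ for every finitely generated $L$. In particular $\Gamma(U,\OO_U)=R$ and $\Gamma(U,\Sym^q\EE)=(\Sym^qM)^{**}$. Therefore $a_q$ is the largest rank of a trivial direct summand of $\Sym^q\EE$. Sections over $U$ commute with flat base change, so this description of $a_q$ remains valid over any flat local extension of $R$.
\end{Rem}

\subsection{Trivial summands of $\Sym^q(V)$}
In this subsection $k$ is algebraically closed, $V=k^r$, and $H\subseteq\GL(V)$ is a closed subgroup scheme. We denote by $t_q(H)$ the largest dimension of a trivial direct summand of the $H$-module $\Sym^qV$. For finite $H$ we put $|H|:=\dim_kk[H]$. In characteristic zero a finite group scheme is a finite group and is linearly reductive. In positive characteristic we use the following result, see \cite[IV, \S3, 3.6 and 3.7]{DG70}.

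\begin{Theorem}[Nagata]\label{nagata}
Let $\chara k=p>0$ and let $H$ be a finite group scheme. The following are equivalent: $H$ is linearly reductive; $H=H^0\rtimes H(k)$ with $H^0$ diagonalizable and $p\nmid|H(k)|$; $H$ contains neither $\alpha_p$ nor $\ZZ/p$.
\end{Theorem}

For constant groups, the first part of the next lemma is the computation made in \cite[Section 2]{BC19}.

\begin{Lemma}\label{rep}
The following facts hold.
\begin{enumerate}
\item If $H$ is finite and linearly reductive, then $\lim_N\sum_{q\leq N}t_q(H)\big/\binom{N+r}{r}=1/|H|$.
\item Otherwise $\sum_{q\leq N}t_q(H)\leq\binom{N+r-1}{r-1}$ for every $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T:=\Sym V$, a polynomial ring in $r$ variables.

(1) Here $t_q(H)=\dim T_q^H$. The weights of $V$ generate the character group of $H^0$, so $T$ has rank $|H^0|$ over the monomial algebra $T^{H^0}$. This algebra contains the $|H^0|$-th powers of all linear forms, so $H(k)$ acts faithfully on it. Hence $T$ is a finite graded $T^H$-module of rank $|H|$. Choose a graded free submodule $F\subseteq T$ of that rank and a nonzero homogeneous $g\in T^H$ with $gT\subseteq F$. With $h(N):=\sum_{q\leq N}t_q(H)$ we obtain a constant $c$ such that
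\[
|H|\,h(N-c)\leq\binom{N+r}{r}\leq|H|\,h(N+c)
\]
for all $N$, and the claim follows.

(2) Suppose first that $H(k)$ is infinite. Then $T^H$ does not contain $r$ algebraically independent elements, since $H(k)$ would act faithfully on a finite extension of the field they generate. So the leading exponents of the elements of $T^H$, for a fixed monomial order, lie in a hyperplane of $\mathbb{Q}^r$. Forgetting a suitable coordinate is injective on this hyperplane. Thus at most $\binom{N+r-1}{r-1}$ leading exponents have degree at most $N$.

Now let $H$ be finite and not linearly reductive. It contains $\alpha_p$ or $\ZZ/p$. In the first case let $\delta$ be the derivation of $T$ given by a generator of the Lie algebra of $\alpha_p$. In the second case let $\delta=g-1$ for a generator $g$ of $\ZZ/p$. In both cases $\delta$ is linear over its kernel, and it is nilpotent and nonzero on $V$. Choose $v\in V$ with $\ell:=\delta v\neq0$ and $\delta\ell=0$. If $\ell f$ is invariant, then $\delta f=0$, and so $\ell f=\delta(vf)$. An equivariant projection onto a trivial summand kills the image of $\delta$. Hence a trivial summand of $T_q$ meets $\ell T$ only in zero, and $t_q(H)\leq\dim(T/\ell T)_q$. Summing over $q\leq N$ gives the bound.
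\end{proof}

\section{Existence of the symmetric signature}\label{sec2}

Until Theorem \ref{main} we work in the following setting. The field $k$ is algebraically closed. We put $\oo:=k$ if $\chara k=0$, and otherwise $\oo$ is the ring of Witt vectors of $k$. The ring $R$ is a Noetherian henselian local $\oo$-algebra with residue field $k$, not necessarily a domain. We fix an open set $U\subseteq\Spec R$ with $\Gamma(U,\OO_U)=R$ and a vector bundle $\EE$ of rank $r$ on $U$, and $a_q$ is the largest rank of a trivial direct summand of $\Sym^q\EE$.

Let $V:=\oo^r$ and $\GG:=\GL(V)$, and let $P\to U$ be the frame bundle of $\EE$. A representation $W$ of $\GG$ is always finite and free over $\oo$, and we also regard it as an affine space with coordinate ring $\oo[W]$. Sections of the vector bundle associated with $W$ are the same as equivariant morphisms $P\to W$.

\subsection{Closed orbits}
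We need two consequences of the geometric reductivity of $\GG$. For this generality see \cite{Ses77} and \cite[Sections 5.3 and 9]{Alp14}.

\begin{Theorem}[Haboush, Seshadri]\label{haboush}
Let $\GG$ act on an affine $\oo$-scheme $\Spec B$. Then $\Spec B\to\Spec B^\GG$ is surjective, and disjoint $\GG$-stable closed subsets have disjoint closed images. In particular, if $B^\GG$ is local, then any two nonempty $\GG$-stable closed subsets meet.
\end{Theorem}

An equivariant morphism $f\colon P\to W$ induces a homomorphism
\[
\oo[W]^\GG\longrightarrow\Gamma(P,\OO_P)^\GG=R\longrightarrow k.
\]
The fibre of $W\to\Spec\oo[W]^\GG$ over this $k$-point lies in $W_k$. By Theorem \ref{haboush} it contains exactly one closed orbit $O(f)$. We denote by $H(f)\subseteq\GG_k$ the scheme-theoretic stabilizer of a $k$-point of $O(f)$. It is well defined up to conjugation. If $H(f)$ is finite, then the fibre equals $O(f)$ as a set, because any other orbit in it would have dimension greater than $\dim O(f)=\dim\GG_k$.

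\begin{Lemma}\label{upper}
For every equivariant $f\colon P\to W$ and every $N$, there is an equivariant $f'\colon P\to W'$ such that $a_q\leq t_q(H(f'))$ for all $q\leq N$. If $H(f)$ is finite, we can arrange that $H(f')\subseteq H(f)$.
\end{Lemma}

\begin{proof}
For each $q\leq N$ choose sections $x_{q,i}$ of $\Sym^q\EE$ and $y_{q,i}$ of its dual, for $1\leq i\leq a_q$, with $\langle y_{q,i},x_{q,j}\rangle=\delta_{ij}$. Together with $f$ they define a morphism $f'$ to
\[
W':=W\oplus\bigoplus_{q\leq N}\big(\Sym^qV\oplus(\Sym^qV)^\vee\big)^{a_q}.
\]
The pairings between the components are invariant functions on $W'$, so they take the values $\delta_{ij}$ at any point $w'\in O(f')$. The components of $w'$ are fixed by its stabilizer, and they split off a trivial summand of dimension $a_q$ from $\Sym^qV_k$. Finally, the projection of $w'$ to $W$ lies in the fibre containing $O(f)$. If $H(f)$ is finite it therefore lies in $O(f)$, which gives the inclusion of stabilizers.
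\end{proof}

\subsection{A slice to the orbit}

\begin{Lemma}\label{lift}
A finite linearly reductive subgroup scheme $H\subseteq\GG_k$ lifts to a finite flat closed subgroup scheme $\HH\subseteq\GG$ for which taking invariants is exact. Every finite-dimensional representation of $H$ lifts to an $\oo$-free representation of $\HH$.
\end{Lemma}

\begin{proof}
We may assume $\chara k>0$. By Theorem \ref{nagata}, $H$ is the semidirect product of a diagonalizable group and a constant group of order invertible in $\oo$. The same data define $\HH$ over $\oo$, and taking $\HH$-invariants is exact. A representation of $H$ is the image of an idempotent in $\End_H(k[H]^n)=\End_\HH(\oo[\HH]^n)\otimes k$ for some $n$. This idempotent lifts because $\oo$ is complete. Lifting $V_k$ gives a homomorphism $\HH\to\GG$, which is a closed immersion by Nakayama's lemma.
\end{proof}

The next lemma is a form of Luna's slice theorem \cite{Lun73}; compare \cite[Proposition 3.6]{AOV08}. We include a proof, since $H$ may be non-reduced and $\oo$ need not be a field.

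\begin{Lemma}\label{slice}
Let $w\in W(k)$ have closed orbit $O$ and finite linearly reductive stabilizer $H$. Let $\Lambda$ be the henselization of the local ring of $\Spec\oo[W]^\GG$ at the image of $w$, and let $X:=\Spec(\oo[W]\otimes_{\oo[W]^\GG}\Lambda)$. Then there is an equivariant morphism $X\to\GG/\HH$.
\end{Lemma}

\begin{proof}
The orbit $O\cong\GG_k/H$ is smooth. The maximal ideal $\nn\subseteq\oo[W]$ of $w$ is $\HH$-stable and maps onto the cotangent space $T_w^*O$. By Lemma \ref{lift} there are an $\oo$-free lift $L$ of $T_w^*O$ and an $\HH$-linear map $L\to\nn$ lifting $L\to T^*_wO$. Its image defines an $\HH$-stable closed subscheme $Y\subseteq W$, which is smooth over $\oo$ at $w$ and satisfies $T_wY_k\oplus T_wO=W_k$. Thus $w$ is an isolated reduced point of $Y\cap O$. The scheme $\GG\times^\HH Y$ is smooth over $\oo$ at $[1,w]$, of the same relative dimension as $W$, and its tangent space maps onto $T_wY_k+T_wO$. So the action map $\GG\times^\HH Y\to W$ is \'etale at $[1,w]$.

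The fibre of $W\to\Spec\oo[W]^\GG$ through $w$ is the set $O$, hence $Y\to\Spec\oo[W]^\GG$ is quasi-finite at $w$. Since $\Lambda$ is henselian, the base change of $Y$ to $\Lambda$ has an open and closed subscheme $\Spec S$, with $S$ finite and local over $\Lambda$ and with closed point $w$. It is $\HH$-stable, because the action sends every closed point of $\HH\times\Spec S$ to $w$. We obtain an equivariant morphism of affine schemes
\[
\varphi\colon X':=\GG\times^\HH\Spec S\longrightarrow X.
\]
The closed subscheme $O':=\varphi^{-1}(O)=\GG\times^\HH\{w\}$ maps isomorphically onto $O$. Since $X'$ maps equivariantly to $\GG/\HH$, it suffices to show that $\varphi$ is an isomorphism.

The rings of invariants of $X$ and $X'$ are $\Lambda$ and $S^\HH$, and both are local. The locus where $\varphi$ is not \'etale is closed, $\GG$-stable and disjoint from $O'$. By Theorem \ref{haboush} it is empty.

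Let $B$ be the integral closure of $\Gamma(X,\OO_X)$ in $\Gamma(X',\OO_{X'})$. It is $\GG$-stable because $\GG$ is smooth, and $B^\GG=S^\HH$ because $S$ is finite over $\Lambda$. By Zariski's main theorem $X'$ is open in $\Spec B$. Moreover $O'$ is closed in $\Spec B$, since $O'\to X$ is a closed immersion. Applying Theorem \ref{haboush} to $O'$ and to the complement of $X'$, we find $X'=\Spec B$. So $\varphi$ is finite \'etale. It has degree one over $O$, and Theorem \ref{haboush} applied on $X$ shows that it has degree one everywhere.
\end{proof}

\subsection{The main theorem}

\begin{Prop}\label{torsor}
Assume that \eqref{small} fails. Then there are a finite linearly reductive subgroup scheme $H\subseteq\GG_k$ and an $\HH$-torsor $Q\to U$ such that $\EE\cong Q\times^\HH V$ and $a_q=\dim(\Sym^qV_k)^H$ for every $q$.
\end{Prop}

\begin{proof}
Take $N$ violating \eqref{small}. By Lemma \ref{upper} applied to $W=0$, and by Lemma \ref{rep}(2), there is an $f$ with $H(f)$ finite and linearly reductive. Among all such $f\colon P\to W$ choose one for which $H:=H(f)$ has the least order. Subgroup schemes of $H$ are linearly reductive by Theorem \ref{nagata}. So for every $N$, Lemma \ref{upper} yields an $f'$ with $H(f')=H$. Therefore $a_q\leq t_q(H)=\dim(\Sym^qV_k)^H$ for all $q$.

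We apply Lemma \ref{slice} to a point of $O(f)$ with stabilizer $H$. Since $R$ is henselian, the map $\oo[W]^\GG\to R$ extends to $\Lambda$. So $f$ lifts to $X$, and we get an equivariant morphism $P\to\GG/\HH$. This is a reduction of the structure group of $\EE$ to $\HH$, that is, a torsor $Q$ as in the statement. The invariants $(\Sym^qV)^\HH$ form a direct summand of the $\HH$-module $\Sym^qV$, free of rank $t_q(H)$. They give a trivial direct summand of $\Sym^q\EE$, so $a_q\geq t_q(H)$.
\end{proof}

\begin{Theorem}\label{main}
Let $(R,\mm,k)$ be a Noetherian local domain and let $M$ be a finitely generated module of rank $r\geq1$. Then $\ssym(M)$ exists, and exactly one of the following holds.
\begin{enumerate}
\item The inequality \eqref{small} holds, and $\ssym(M)=0$.
\item There is a finite linearly reductive subgroup scheme $H\subseteq\GL_r$ over $\bar k$ with $a_q=\dim(\Sym^q\bar k^r)^H$ for every $q$, and $\ssym(M)=1/|H|$.
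\end{enumerate}
Moreover $\ssym(M)=1$ if and only if $M^{**}$ is free.
\end{Theorem}

\begin{proof}
We may assume that $M$ is torsion-free and that \eqref{small} fails. By Lemma \ref{depthone} we are in the situation of Remark \ref{bundle}. There is a flat local extension $R\to R'$ with $R'$ complete and Noetherian, with maximal ideal $\mm R'$ and residue field $\bar k$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. By Cohen's theorem, $R'$ is an algebra over the ring $\oo$ attached to $\bar k$. Proposition \ref{torsor} over $R'$ gives $H$, and Lemma \ref{rep}(1) gives the limit. If the limit is $1$, then $H$ is trivial and $a_1=r$, so $M^{**}$ is free. The converse is clear.
\end{proof}

\begin{Ex}
The threshold in \eqref{small} is optimal. Let $R$ be normal, and let $L$ be a divisorial ideal whose class has infinite order. Then $M=R^{r-1}\oplus L$ gives equality in \eqref{small} for every $N$.
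\end{Ex}

\section{Symmetric signatures in arbitrary dimension}\label{sec3}

\subsection{The syzygy symmetric signature}
We use the existence of big Cohen--Macaulay modules, due to Hochster \cite{Hoc75} and Andr\'e \cite{And18}. Given a complete Noetherian local domain and a system of parameters, it provides a module $C$ on which the parameters form a regular sequence and which is not equal to its product with the maximal ideal.

\begin{Theorem}\label{syzhigh}
Let $R$ be a Noetherian local domain of dimension $d\geq1$. Then $s_\sigma(R)=1$ if and only if $R$ is regular. If $d\neq2$ and $R$ is not regular, then $s_\sigma(R)=0$.
\end{Theorem}

\begin{proof}
The module $M:=\Syz^d_R(k)$ is torsion-free, and it is free if and only if $R$ is regular. If $\depth R=1$, both claims follow from Lemma \ref{depthone}. So let $\depth R\geq2$. Then $M$ restricts to a vector bundle $\EE$ on the punctured spectrum $U$. Being a second syzygy, it satisfies $M=\Gamma(U,\EE)=M^{**}$. The first claim now follows from Theorem \ref{main}.

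Assume that $d\geq3$ and $s_\sigma(R)>0$. We show that $M$ is free. We replace $R$ by the ring $R'$ from the proof of Theorem \ref{main}, noting that $M\otimes R'=\Syz^d_{R'}(\bar k)$. By Proposition \ref{torsor}, $\EE$ becomes trivial on a finite flat cover $Q\to U$. The direct image of $\OO_Q$ is a vector bundle on $U$, so it is the restriction of $\widetilde{L^*}$ for some finitely generated module $L$. Hence $S:=\Gamma(Q,\OO_Q)=L^*$ is a finite extension of $R$. For every $S$-module $C$ we have
\begin{equation}\label{trivial}
\EE\otimes\widetilde C|_U\cong\widetilde C^{\,r}|_U.
\end{equation}

Let $C$ be a big Cohen--Macaulay module over a $d$-dimensional quotient domain of $S$, for a system of parameters of $R$. Then $\mm C\neq C$ and $H^i_\mm(C)=0$ for $i<d$. Let $F_\bullet$ be the minimal free resolution of $k$, and let $K$ be the kernel of $F_{d-1}\otimes C\to F_{d-2}\otimes C$. The complex $F_\bullet$ is locally split exact on $U$, and $\Gamma(U,\widetilde C)=C$. Therefore $K=\Gamma(U,\EE\otimes\widetilde C)\cong C^r$ by \eqref{trivial}. Consider the complex
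\[
0\to K\to F_{d-1}\otimes C\to\cdots\to F_1\otimes C\to F_0\otimes C.
\]
It has length $d$, its homology is killed by $\mm$, and its terms have no local cohomology in degrees less than $d$. By the acyclicity lemma it is exact in positive degrees. Since $d\geq3$, its first homology is $\Tor_1^R(k,C)$, which therefore vanishes.

By the local criterion for flatness, $C/\mm^nC$ is free over $R/\mm^n$ for every $n$. So the $\mm$-adic completion $\widehat C$ is the completion of a nonzero free $R$-module, and it is faithfully flat over $R$. It is also an $S$-module. Flat base change and \eqref{trivial} give
\[
M\otimes_R\widehat C=\Gamma(U,\EE)\otimes_R\widehat C\cong\Gamma(U,\OO_U^r)\otimes_R\widehat C=\widehat C^{\,r}.
\]
Thus $\Tor_1^R(k,M)\otimes\widehat C=\Tor_1^R(k,M\otimes\widehat C)=0$, and $M$ is free.
\end{proof}

\subsection{The differential symmetric signature}
In this subsection $R$ is the local ring of a complex variety $X$ of dimension $d\geq1$ at a closed point, and $R^h$ is its henselization. We call $R$ a \emph{quotient singularity} if $\widehat R\cong\CC[[x_1,\dots,x_d]]^G$ for a finite group $G\subseteq\GL_d(\CC)$ without pseudo-reflections. If $R$ is normal, a \emph{cover} of $R$ is a finite Galois extension $R^h\subseteq S$ of normal local domains which is \'etale in codimension one. We recall the results on free modules of derivations that we need.

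\begin{Theorem}\label{LZ}
The following facts hold over $\CC$.
\begin{enumerate}
\item \textup{(Lipman \cite{Lip65})} A local ring of a variety with free module of derivations is normal.
\item \textup{(Hochster \cite{Hoc77})} A positively graded affine domain with free module of derivations is a polynomial ring.
\item \textup{(Graf--Kov\'acs \cite{GK14}, see also Druel \cite{Dru14})} If $(X,\Delta)$ is a log canonical pair and the tangent sheaf of $X$ is locally free, then $X$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{diff}
We have $s_{d\sigma}(R)>0$ if and only if $R$ is normal and has a cover $S$ with $\Der_\CC(S)$ free. In this case $1/s_{d\sigma}(R)$ is the least degree of such a cover.
\end{Theorem}

\begin{proof}
Suppose that $s_{d\sigma}(R)>0$. By Lemma \ref{depthone}, $\Der_\CC(R_\pp)$ is free whenever $\depth R_\pp\leq1$. These rings $R_\pp$ are normal by Theorem \ref{LZ}(1), so $R$ is normal by Serre's criterion. Proposition \ref{torsor} over $R^h$ gives an \'etale $H$-torsor over the regular locus which trivializes the cotangent bundle, with $|H|=1/s_{d\sigma}(R)$. Let $S$ be the normalization of $R^h$ in a connected component of this torsor. It is a cover of degree at most $|H|$. The module $\Der_\CC(S)$ is reflexive, and it is trivial outside a closed subset of codimension at least two, so it is free.

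Conversely, let $S$ be such a cover, with group $G$. By averaging, the free module $\Omega_S^{**}$ is equivariantly isomorphic to $S\otimes_\CC V_0$ for a representation $V_0$ of $G$. By \'etale descent in codimension one, $(\Sym^q\Omega_{R^h})^{**}=(S\otimes\Sym^qV_0)^G$. This module has the free summand $R^h\otimes(\Sym^qV_0)^G$. Lemma \ref{rep}(1), applied to the image of $G$ in $\GL(V_0)$, gives $s_{d\sigma}(R)\geq1/|G|$.
\end{proof}

\begin{Cor}\label{difflc}
Assume that $(X,\Delta)$ is log canonical for some boundary $\Delta$, or that $R$ is the localization of a positively graded domain $A$ at its irrelevant ideal. Then $s_{d\sigma}(R)=1/|G|$ if $R$ is a quotient singularity with group $G$, and $s_{d\sigma}(R)=0$ otherwise.
\end{Cor}

\begin{proof}
The value for quotient singularities is computed in \cite{BC19}. Suppose that $s_{d\sigma}(R)>0$, and let $(S,\nn)$ be a cover as in Theorem \ref{diff}. It is enough to prove that $S$ is regular. Indeed, the action of the Galois group on $\widehat S$ can then be linearized, and it has no pseudo-reflections.

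In the log canonical case, $S$ is the henselization of a local ring of a finite cover, \'etale in codimension one, of an \'etale neighbourhood of the point. The pulled back pair is log canonical \cite[Proposition 5.20]{KM98}, and Theorem \ref{LZ}(3) applies.

In the graded case, the Euler derivation $\theta$ of $A$ extends to $S$, because $S$ is normal and \'etale in codimension one. It preserves $\nn=\sqrt{\mm S}$. The semisimple parts of its actions on the algebras $S/\nn^i$ define a derivation $\theta_s$ of the domain $\widehat S$, which agrees with $\theta$ on $A$. Choose generators of $\nn\widehat S$ that are nonzero eigenvectors of $\theta_s$, and let $y$ be one of them, of weight $\lambda$. Take an integral equation of degree $n$ for $y$ over $\widehat R$. Its component of weight $n\lambda$ is an equation $y^n+c_1y^{n-1}+\dots+c_n=0$ with $c_i\in A_{i\lambda}$. Some $c_i$ is nonzero, and $y$ is not algebraic over $\CC$, so $\lambda$ is a positive rational number. Hence $\widehat S$ is the completion of a positively graded affine domain. The module of derivations of that domain is graded with free completion, so it is free, and Theorem \ref{LZ}(2) applies.
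\end{proof}

\begin{Rem}
By Theorem \ref{diff}, the conclusion of Corollary \ref{difflc} holds for all $R$ if and only if the Lipman--Zariski conjecture holds, that is, if and only if every complex variety with locally free tangent sheaf is smooth. A counterexample to this conjecture is announced in \cite{OAI26}. We do not use it, but it would give a singular normal surface with $s_{d\sigma}=1$.
\end{Rem}

\section{Symmetric signature of quotient surface singularities}\label{sec4}

In this section the ground field is $\CC$. We first consider rational singularities and then specialize to quotients.

\subsection{The second syzygy of a rational singularity}
Let $R$ be a complete non-regular rational surface singularity. Let $X\to\Spec R$ be its minimal resolution, with exceptional curves $E_i$ and fundamental cycle $Z=\sum z_iE_i$. By Artin \cite{Art66}, the dual graph is a tree, $\mm\OO_X=\OO_X(-Z)$, and $\mm$ has $1-Z^2$ minimal generators. The finite group $\Cl(R)$ has generators $e_i$ and relations $\sum_j(E_i\cdot E_j)e_j=0$, where $e_i$ is the class of a line bundle of degree $\delta_{ij}$ on $E_j$ \cite{Lip69}.

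\begin{Theorem}[Wunram \cite{Wun88}, see also {\cite[Section 3.5]{VdB04}}]\label{wunram}
For each $i$ there is a vector bundle $\mathcal M_i$ on $X$, of rank $z_i$ and of degree $\delta_{ij}$ on $E_j$, such that $M_i:=\Gamma(X,\mathcal M_i)$ is an indecomposable reflexive module. Every globally generated vector bundle $\mathcal M$ with $H^1(X,\mathcal M^\vee)=0$ is a direct sum of copies of $\OO_X$ and of the $\mathcal M_i$.
\end{Theorem}

The following consequence is essentially known; compare \cite{IW10}.

\begin{Lemma}\label{syztwo}
We have $\Syz^2_R(k)\cong\bigoplus_i(M_i^*)^{-Z\cdot E_i}$.
\end{Lemma}

\begin{proof}
Minimal generators of $\mm$ give an exact sequence $0\to\mathcal K\to\OO_X^{1-Z^2}\to\OO_X(-Z)\to0$. It stays exact on global sections, so $\Gamma(X,\mathcal K)=\Syz^2_R(k)$ and $H^1(X,\mathcal K)=0$. The bundle $\mathcal K^\vee$ is globally generated with determinant $\OO_X(-Z)$. By Theorem \ref{wunram} it contains $\mathcal M_i$ exactly $-Z\cdot E_i$ times. These summands already have total rank $-Z^2=\rank\mathcal K$. We conclude by dualizing and taking sections over the punctured spectrum.
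\end{proof}

\begin{Prop}\label{reduced}
If $Z$ is reduced, then $s_\sigma(R)=1/|\Cl(R)|$.
\end{Prop}

\begin{proof}
By Lemma \ref{syztwo}, $\Syz^2_R(k)$ is a sum of divisorial ideals, whose classes are the $-e_i$ with $Z\cdot E_i<0$. Every end $E_i$ of the tree occurs, since $Z\cdot E_i\leq E_i^2+1<0$. Choose a root of the tree. The relation at a vertex expresses the class of its parent through its own class and those of its children. So the ends generate $\Cl(R)$. Now $a_q$ is the number of monomials of degree $q$ in the summands which have trivial class. This is the number of invariants of degree $q$ for a faithful diagonal representation of $\Hom(\Cl(R),\CC^*)$, and Lemma \ref{rep}(1) applies.
\end{proof}

\subsection{Quotient singularities}
Let $S=\CC[[u,v]]$, let $G\subseteq\GL_2(\CC)$ be a nontrivial finite group without pseudo-reflections, and let $R=S^G$. Then $R$ is rational and $\Cl(R)\cong\Hom(G,\CC^*)$. By the Auslander correspondence, $\Syz^2_R(k)\cong(S\otimes W)^G$ for a representation $W$ of $G$. By \cite[Theorem 2.12]{BC17} we have $a_q=\dim(\Sym^qW)^G$, so Lemma \ref{rep}(1) gives
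\begin{equation}\label{kernel}
s_\sigma(R)=\frac{|\ker W|}{|G|}.
\end{equation}

We use the classification of Brieskorn \cite{Bri68}, in the notation of Riemenschneider \cite{Rie77}, and write $\zeta_n:=e^{2\pi i/n}$. The cycle $Z$ is reduced unless the dual graph is a star with three arms and central curve of self-intersection $-2$. The groups giving such a star are the following.
\begin{itemize}
\item The non-cyclic finite subgroups of $\mathrm{SL}_2(\CC)$.
\item The dihedral groups $D(m,n)$ of order $4mn$, with $2\leq m<n$ coprime. They are denoted by $D_{m+n,n}$ in \cite{Rie77}, and are generated by
\[
\psi\colon(u,v)\mapsto(\zeta_{2n}u,\zeta_{2n}^{-1}v),\qquad\tau\colon(u,v)\mapsto(\zeta_{4m}v,\zeta_{4m}u).
\]
\item The twelve groups $T_m$, $O_m$, $I_m$ of the table below. For $m\geq5$ they are the products of the scalar group $\mu_m$ with the binary tetrahedral, octahedral and icosahedral group. The group $T_3$ is $Q_8\rtimes\ZZ/9$, where $\mu_3\subseteq\ZZ/9$.
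\end{itemize}

\begin{Lemma}\label{dihedral}
Let $G=D(m,n)$ and let $j\in\{1,\dots,m-1\}$ be the residue of $n$ modulo $m$. Then $|\ker W|=\gcd(j,2n)$.
\end{Lemma}

\begin{proof}
Put $w=uv$ and $f_s^\varepsilon=u^{2ns}+\varepsilon v^{2ns}$ for $s\geq1$ and $\varepsilon=\pm1$. The ring $T:=S^\psi$ is topologically spanned by the elements $w^a$ and $w^af_s^\varepsilon$, which are eigenvectors of $\tau$. The invariant ones are the powers of $x:=w^{2m}$ and the $w^af_s^\varepsilon$ with $m\mid a+ns$ and $\varepsilon=(-1)^{(a+ns)/m}$.

Let $c_s\in\{0,\dots,m-1\}$ be the residue of $-ns$ modulo $m$. Let $1=s_1<\dots<s_l=m$ be the indices at which $c_s$ attains a new minimum, and put $\gamma_i:=c_{s_i}$. Then $\gamma_1=m-j$, $\gamma_{l-1}=1$ and $\gamma_l=0$. With the appropriate signs we have the invariants
\[
y_i:=w^{\gamma_i}f_{s_i}^{\varepsilon_i},\qquad z:=w^{\gamma_1+m}f_1^{-\varepsilon_1}.
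\]
For $s>t$ and any signs, $f_s^\varepsilon-f_t^\delta f_{s-t}^{\varepsilon\delta}$ lies in $w^{2n}T\subseteq xT$. Hence
\begin{equation}\label{member}
w^af_s^\varepsilon\in(x,y_i)T\quad\text{whenever }s>s_i\text{ and }a\geq\gamma_i.
\end{equation}
An invariant $w^af_s^\varepsilon$ with $s=1$ is a multiple of $y_1$ or $z$. One with $s>1$ is either some $y_i$ or is covered by \eqref{member}. So $x,z,y_1,\dots,y_l$ generate $\mm S$, and by averaging they generate $\mm$. Let $F$ be their module of syzygies over $S$, which is free of rank $l+1$. Then $F^G$ is the sum of $\Syz^2_R(k)$ and a free module. Thus $F/(u,v)F$ is the sum of $W$ and a trivial representation.

For $i<l$, \eqref{member} gives a syzygy $\rho_i$ with coefficients in $T$, whose last nonzero coefficient is $w^{\gamma_i-\gamma_{i+1}}$, at $y_{i+1}$. In any syzygy of $x,z,y_1,\dots,y_{i+1}$ the coefficient of $y_{i+1}$ is divisible by this power of $w$. Indeed, the preceding generators are divisible by $w^{\gamma_i}$, and $f_s^\varepsilon$ is coprime to $w$. So $F$ is generated by the $\rho_i$ and the syzygies of $x,z,y_1$. Two of the latter are
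\[
v^j(w^my_1+z)=2u^{2n-j}x,\qquad u^j(w^my_1-z)=2\varepsilon_1v^{2n-j}x.
\]
Up to constants, two of the maximal minors of their coefficient matrix are $w^{m+j}$ and $f_1^{\varepsilon_1}$. These are coprime, so the two relations generate all syzygies of $x,z,y_1$.

We have found $l+1$ generators, hence a basis of $F$. The eigenvalues of $\psi$ on it are $1,\dots,1,\zeta_{2n}^{-j},\zeta_{2n}^{j}$. The coefficient of $y_l$ defines an equivariant surjection $F\to wS$. Therefore $W$ contains the character by which $G$ acts on $w$, and the kernel of this character is $\langle\psi\rangle$. So $\ker W$ consists of the $\psi^i$ with $2n\mid ij$.
\end{proof}

\begin{Lemma}\label{twelve}
For the twelve groups below, $W$ is faithful.
\end{Lemma}

\begin{proof}
The table lists the numbers $-E_i^2$ along the three arms, read from the central curve $E_0$. It also lists the multiplicities of $Z$, starting with $z_0$.
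\begin{center}
\begin{tabular}{c|l|l}
$G$&arms&fundamental cycle\\
\midrule
$T_3$&$(2),(2,2),(3)$&$2;\ (1),(\underline2,1),(1)$\\
$T_5$&$(2),(3),(3)$&$\underline2;\ (1),(1),(1)$\\
$O_5$&$(2),(3),(2,2,2)$&$2;\ (1),(1),(2,\underline2,1)$\\
$O_7$&$(2),(2,2),(4)$&$2;\ (1),(\underline2,1),(1)$\\
$O_{11}$&$(2),(3),(4)$&$\underline2;\ (1),(1),(1)$\\
$I_7$&$(2),(2,2),(2,3)$&$3;\ (\underline2),(2,1),(2,1)$\\
$I_{11}$&$(2),(3),(2,2,2,2)$&$2;\ (1),(1),(2,2,\underline2,1)$\\
$I_{13}$&$(2),(2,2),(3,2)$&$2;\ (1),(\underline2,1),(1,1)$\\
$I_{17}$&$(2),(3),(2,3)$&$2;\ (1),(1),(\underline2,1)$\\
$I_{19}$&$(2),(2,2),(5)$&$2;\ (1),(\underline2,1),(1)$\\
$I_{23}$&$(2),(3),(3,2)$&$\underline2;\ (1),(1),(1,1)$\\
$I_{29}$&$(2),(3),(5)$&$\underline2;\ (1),(1),(1)$
\end{tabular}
\end{center}
The underlined curve $E_c$ has $z_c=2$ and $Z\cdot E_c=-1$. By Lemma \ref{syztwo}, $W$ has an irreducible summand $W_0$ of dimension two whose determinant has the same order as $e_c\in\Cl(R)$.

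The group $\Cl(R)$ has order $3m$, $2m$, $m$ in types $T$, $O$, $I$. The relations show that $\Cl(R)/\langle e_0\rangle$ has order $3$, $2$, $1$ respectively. So $e_0$ has order $m$, which is an odd prime. Consider an arm with determinant $\alpha\leq5$ whose last curve has class $g$. Then $e_0=\alpha g$, and the classes on the arm have the form $tg$ with $0<t<\alpha$. Hence for $m\geq5$ the order of $e_c$ is divisible by $m$. For $T_3$ we have $e_c=2g$ and $e_0=3g$, so $e_c$ has order $9$. In all cases $\mu_m$ acts nontrivially on $\det W_0$. In type $O$ the class $e_c$ is $e_0$ or $2g$, so it has odd order.

The quotient $G/\{\pm1\}$ is one of $(\ZZ/2)^2\rtimes\ZZ/9$, $\mu_m\times A_4$, $\mu_m\times S_4$ and $\mu_m\times A_5$. Only $\mu_m\times S_4$ has irreducible representations of dimension two, and their determinants have even order. So $-1$ acts nontrivially on $W_0$. As $-1$ is the only involution of $G$, the group $\ker W_0$ has odd order. Being normal, it has trivial image in $A_4$, $S_4$ or $A_5$, and so it lies in $\mu_m$. Since $m$ is prime, it is trivial.
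\end{proof}

\begin{Theorem}\label{surfaces}
The syzygy symmetric signature of $R=\CC[[u,v]]^G$ is
\[
s_\sigma(R)=\begin{cases}
1/|G/[G,G]|&\text{if the fundamental cycle is reduced,}\\
\gcd(j,2n)/|G|&\text{if }G=D(m,n),\ 2\leq m<n,\text{ and }j=n\bmod m,\\
1/|G|&\text{in all other cases.}
\end{cases}
\]
\end{Theorem}

\begin{proof}
The first case is Proposition \ref{reduced}. The second follows from \eqref{kernel} and Lemma \ref{dihedral}. The third follows from \eqref{kernel} and Lemma \ref{twelve}, together with \cite{BC17} for subgroups of $\mathrm{SL}_2(\CC)$.
\end{proof}

\begin{Ex}
For $G=D(3,5)$ we get $s_\sigma(R)=1/30$, whereas $s_{d\sigma}(R)=1/60$. For the product of $\mu_{31}$ with the binary icosahedral group the central curve has self-intersection $-3$. Here $s_\sigma(R)=1/31$, whereas $s_{d\sigma}(R)=1/3720$.
\end{Ex}

\section{Symmetric signature of elliptic cones}\label{sec5}

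Let $Y$ be a smooth plane cubic over an algebraically closed field $k$, and let $R$ be its homogeneous coordinate ring. The pairing that computes the free rank of a graded module is homogeneous. So the graded signature of $R$ agrees with the signature of its localization at the irrelevant ideal, and both are denoted by $s_\sigma(R)$.

The module $M=\Syz^2_R(k)$ defines a stable bundle $F$ on $Y$, of rank two and with determinant $\OO_Y(-3)$, and $a_q$ is the number of summands of $\Sym^qF$ of the form $\OO_Y(a)$ \cite[Section 4]{BC17}. By Atiyah \cite{Ati57}, an indecomposable bundle on $Y$ of rank two and odd degree is determined by its determinant.

\begin{Theorem}\label{elliptic}
We have $s_\sigma(R)=1/8$ if $\chara k\neq2$, and $s_\sigma(R)=0$ if $\chara k=2$.
\end{Theorem}

\begin{proof}
Let $\chara k\neq2$. Choose a connected \'etale double cover $\pi\colon Y'\to Y$. Its involution $\iota$ is the translation by a point of order two. For a line bundle $L$ of degree $-9$ on $Y'$ we have $\pi^*\pi_*L=L\oplus\iota^*L$. So $\pi_*L$ is semistable of odd degree, hence stable. Since the norm map on line bundles is surjective, we can choose $L$ with $\det\pi_*L=\OO_Y(-3)$. Then $F\cong\pi_*L$ and $L\otimes\iota^*L\cong\pi^*\OO_Y(-3)$. Because $\deg L$ is odd, $\eta:=L\otimes\iota^*L^{-1}$ has order exactly two.

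The bundle $\pi^*\Sym^qF$ is the sum of the line bundles $L^a\otimes\iota^*L^{q-a}$ for $0\leq a\leq q$, and $\iota$ exchanges the summands with indices $a$ and $q-a$. Hence $\Sym^qF$ is the sum of the semistable bundles $\pi_*(L^a\otimes\iota^*L^{q-a})$ with $a>q/2$, and of one line bundle if $q$ is even. For odd $q$ these bundles have odd degree, so they are stable and $a_q=0$. For $q=2n$ they are
\[
\OO_Y(-3n)\otimes\pi_*(\eta^i),\qquad i=1,\dots,n.
\]
If $i$ is even, $\pi_*(\eta^i)$ is the sum of $\OO_Y$ and a nontrivial line bundle of degree zero, and it contributes one to $a_q$. If $i$ is odd, it is semistable of degree zero without sections, and it contributes nothing. Thus $a_{2n}=n/2+O(1)$ and $\sum_{q\leq N}a_q=N^2/16+O(N)$. Since $\sum_{q\leq N}b_q=N^2/2+O(N)$, the limit is $1/8$.

Let $\chara k=2$ and suppose that $s_\sigma(R)>0$. We apply Proposition \ref{torsor} to the completion $\widehat R$. The trace $\End(V)\to\oo$ is surjective and taking $\HH$-invariants is exact, so $V$ has an invariant endomorphism of trace $1$. Hence so does $M\otimes\widehat R$. The trace map $\End_R(M)\to R$ is homogeneous, so $M$ has an endomorphism of degree zero with trace $1$. But $F$ is stable, so this endomorphism is a scalar, and a scalar on a bundle of rank two has trace $0$. This contradiction shows that $s_\sigma(R)=0$.
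\end{proof}

Proposition \ref{reduced} and Theorem \ref{elliptic} show that $s_\sigma$ can be positive for surface singularities which are not quotient singularities, and even for some which are not rational. Proposition \ref{torsor} gives a criterion for positivity, but we do not have a classification.

\begin{Que}
Which normal surface singularities have positive syzygy symmetric signature?
\end{Que}

\begin{thebibliography}{AOV08}

\bibitem[AOV08]{AOV08} D. Abramovich, M. Olsson, A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).

\bibitem[Alp14]{Alp14} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).

\bibitem[And18]{And18} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES 127 (2018).

\bibitem[AK02]{AK02} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales}, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova 108 (2002).

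\bibitem[Art66]{Art66} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966).

\bibitem[Ati57]{Ati57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).

\bibitem[BO21]{BO21} I. Biswas, P. O'Sullivan, \emph{\'Etale triviality of finite equivariant vector bundles}, arXiv:2103.06491.

\bibitem[BC17]{BC17} H. Brenner, A. Caminata, \emph{The symmetric signature}, Comm. Algebra 45 (2017), arXiv:1602.07184.

\bibitem[BC19]{BC19} H. Brenner, A. Caminata, \emph{Differential symmetric signature in high dimension}, Proc. Amer. Math. Soc. 147 (2019), 4147--4159.

\bibitem[Bri68]{Bri68} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968).

\bibitem[Cam16]{Cam16} A. Caminata, \emph{The symmetric signature}, Ph.D. thesis, arXiv:1606.03309.

\bibitem[CK19]{CK19} A. Caminata, L. Katth\"an, \emph{The symmetric signature of cyclic quotient singularities}, J. Commut. Algebra 11 (2019), arXiv:1603.06427.

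\bibitem[DG70]{DG70} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

\bibitem[Dru14]{Dru14} S. Druel, \emph{The Zariski--Lipman conjecture for log canonical spaces}, Bull. London Math. Soc. 46 (2014).

\bibitem[GK14]{GK14} P. Graf, S. Kov\'acs, \emph{An optimal extension theorem for 1-forms and the Lipman--Zariski conjecture}, Doc. Math. 19 (2014).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Hoc75]{Hoc75} M. Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS 24, Amer. Math. Soc., 1975.

\bibitem[Hoc77]{Hoc77} M. Hochster, \emph{The Zariski--Lipman conjecture in the graded case}, J. Algebra 47 (1977).

\bibitem[IW10]{IW10} O. Iyama, M. Wemyss, \emph{The classification of special Cohen--Macaulay modules}, Math. Z. 265 (2010).

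\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lip65]{Lip65} J. Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. 87 (1965).

\bibitem[Lip69]{Lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, September 2026, github.com/openai/math.

\bibitem[Rie77]{Rie77} O. Riemenschneider, \emph{Die Invarianten der endlichen Untergruppen von $\GL(2,\CC)$}, Math. Z. 153 (1977).

\bibitem[Ses77]{Ses77} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[VdB04]{VdB04} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

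\bibitem[Wun88]{Wun88} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. 279 (1988).

\end{thebibliography}

\end{document}
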